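# Discrepancy of convex bodies under restricted rotations: all dimensions, the exact exponent for polytopes, and the critical interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretti proved that the optimal quadratic discrepancy of a planar convex body, averaged over an interval of rotations, has order $N^{1/2}$ above a threshold length and $N^{2/5}$ below it. We extend the threshold theorem to every convex body in every dimension. For every convex polytope in $\mathbb R^d$ and every small open set of rotations we find the exact order, $N^{(1-2c_d)/(1-c_d)}$ with $c_d=4^{-d}\binom{2d}{d}$. In the plane we determine the order at the threshold for every convex body. We also obtain supremum-norm bounds that are sharp up to $\sqrt{\log N}$.

## 1. Introduction

### Setting

Let $d\ge2$, let $K\subset\mathbb R^d$ be a convex body, and let $U\subset SO(d)$ be open and nonempty. For a collection $X$ of $N$ points of $\mathbb T^d$, with repetitions allowed, put
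$$D(X,\Omega)=\sum_{x\in X}\sum_{n\in\mathbb Z^d}1_\Omega(x+n)-N|\Omega|,$$
$$\mathcal D(X)=\int_U\int_0^1\int_{\mathbb T^d}|D(X,\tau+\delta\sigma K)|^2\,d\tau\,d\delta\,d\sigma,\qquad \Delta(N)=\inf_{\#X=N}\mathcal D(X).$$
Implied constants may depend on $K$ and $U$, and $N$ is large.

Let $\mathbb S$ be the unit sphere. The surface area measure $S_K$ is the image of the area measure of $\partial K$ under the outer normal map. Set
$$\mathcal N=\operatorname{supp}S_K\cup(-\operatorname{supp}S_K),\qquad U\mathcal N=\{\sigma u:\sigma\in U,\ u\in\mathcal N\}.$$

In the plane, call the components of $\mathbb S\setminus\mathcal N$ *gaps*. An open arc has $S_K$-measure zero exactly when it consists of normals at a single corner. So Beretti's symmetric angular threshold $\psi<\pi$ is the length of the longest gap, or $0$ if there is none. For an open interval $U$,
$$|U|>\psi\iff U\mathcal N=\mathbb S,\qquad |U|<\psi\iff \overline U\mathcal N\ne\mathbb S .$$

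### Previous results

- For $U=SO(d)$ the order is $N^{1-1/d}$. The lower bound is due to Beck [Bec]; see also [Mo, BG].
- For $d=2$ and an interval $U$, Beretti [Be] proved that $\Delta(N)\asymp N^{1/2}$ if $|U|>\psi$ and $\Delta(N)\asymp N^{2/5}$ if $|U|<\psi$. For $|U|=\psi$ he treated one family of examples, which realises the intermediate exponents. Related planar results without rotations are in [BT, Be2].
- For rectangles rotated in a restricted interval, Bilyk and Mastrianni [BM] proved that the supremum discrepancy is $\gtrsim N^{1/5}$, and asked whether this can be improved. The upper bound recorded there is Beck's $N^{1/4}\sqrt{\log N}$. The quadratic upper bound of [Be] does not control the supremum.
- In higher dimensions, Bramati, Brandolini and Monguzzi [BBM] obtained lower bounds, and upper bounds along a sequence of $N$, with the exponent
$$\beta_d=\frac{d^2-2}{d^2+d-1}<1-\frac1d .$$
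They assume a specific two-rate decay of $\widehat{1_K}$, and apply their results to one family of bodies, the "barrels".

### New results

For a face $F$ of a polytope, $F^\perp$ denotes the linear space of vectors orthogonal to all directions in $F$. A polytope $K$ and a set $U$ satisfy the *flag condition* if there are subspaces $V_1\subset\dots\subset V_{d-1}$, with $\dim V_j=j$, such that
$$V_j\cap\sigma F^\perp=\{0\}\quad\text{for all $j$, all $j$-dimensional faces $F$ and all }\sigma\in\overline U.\tag{F}$$
A generic flag works for a single rotation, and hence for all nearby rotations. So (F) holds whenever the diameter of $U$ is small enough in terms of $K$. For polygons and intervals, (F) says exactly that $|U|<\psi$.

**Theorem 1 (polytopes).** Put
$$c_d=\prod_{i=1}^d\Big(1-\frac1{2i}\Big)=4^{-d}\binom{2d}d,\qquad \alpha_d=\frac{1-2c_d}{1-c_d}.$$
For every convex polytope $K\subset\mathbb R^d$ and every $U$ we have $\Delta(N)\gtrsim N^{\alpha_d}$. If (F) holds, then
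$$\Delta(N)\asymp N^{\alpha_d}.$$

The first values are $\alpha_2=2/5$, $\alpha_3=6/11$ and $\alpha_4=58/93$, compared with $\beta_2=2/5$, $\beta_3=7/11$ and $\beta_4=14/19$. As $d\to\infty$, $1-\alpha_d\sim(\pi d)^{-1/2}$, whereas $1-\beta_d\sim1/d$.

For example, the cube in $\mathbb R^3$, with all rotations by angles less than a fixed $r<\pi/6$, has order $N^{6/11}$. Here (F) holds with $V_1=\mathbb R(1,1,\sqrt2)$ and $V_2=(1,1,-\sqrt2)^\perp$.

**Theorem 2 (all convex bodies).** Let $K\subset\mathbb R^d$ be any convex body.

1. If $U\mathcal N=\mathbb S$, then $\Delta(N)\asymp N^{1-1/d}$.
2. If $\overline U\mathcal N\neq\mathbb S$, then $N^{(2d-2)/(3d-1)}\lesssim\Delta(N)\lesssim N^{\beta_d}$.
3. The exponent $\beta_d$ is best possible: for every polytope there is a $U$ with $\overline U\mathcal N\ne\mathbb S$ and $\Delta(N)\asymp N^{\beta_d}$.

For $d=2$ both exponents in part 2 equal $2/5$, so Theorem 2 contains both main theorems of [Be]. It needs no hypothesis on smoothness or Fourier decay.

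For the next theorem let $d=2$ and $u(\theta)=(\cos\theta,\sin\theta)$. Let $a(\theta,\lambda)$ be the length of the part of $\partial K$ within distance $\lambda$ of the supporting line with outer normal $u(\theta)$. Put $g(\theta,\lambda)=a(\theta,\lambda)+a(\theta+\pi,\lambda)$.

**Theorem 3 (the critical interval).** Let $K$ be any planar convex body, and let $U$ be an interval with $|U|=\psi>0$. Let $\mathcal E$ be the finite set of endpoints of the gaps of length $\psi$, and let $p(\lambda)=\min_{\theta\in\mathcal E}g(\theta,\lambda)$. Then
$$\Delta(N)\asymp R(N):=\inf_{Y\ge1}\Big(Y+N^2Y^{-3}p(1/Y)\Big).$$

Together with [Be], this determines the order for every planar convex body and every interval. If $p(\lambda)\asymp\lambda^h$, the order is $N^{2/(4+h)}$. This gives $N^{1/2}$ for polygons and $N^{4/9}$ for a symmetric lens, and it recovers the examples of [Be].

**Theorem 4 (supremum norm).**

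1. Suppose that $K$ is a polytope and (F) holds, or that $d=2$ and $\overline U\mathcal N\ne\mathbb S$. Then
$$N^{\alpha_d/2}\lesssim\inf_{\#X=N}\ \sup_{\tau,\ \delta\le1,\ \sigma\in U}|D(X,\tau+\delta\sigma K)|\lesssim N^{\alpha_d/2}\sqrt{\log N}.$$
2. Fix $\theta<\pi/4$. There are $N$ points in $[0,1]^2$ whose discrepancy is $O_\theta(N^{1/5}\sqrt{\log N})$ for all sets $B\cap[0,1]^2$, where $B$ is a rectangle with a side at angle at most $\theta$ from the horizontal.

Part 2 shows that the lower bound of [BM] is sharp up to $\sqrt{\log N}$ in its original formulation.

For $d\ge3$ I do not determine the exact order for every pair $(K,U)$, and I do not claim that the lower exponent in Theorem 2(2) is optimal.

**Method.** Averaging the Cassels–Montgomery inequality over rotated rectangles is an idea of Brandolini and Travaglini [BT]. It is used with two scales in [BM, Be, BBM], and two-scale lattices give the upper bounds in [BT, Be, BBM]. We use $d$ scales, adapted to a complete flag. The planar chord estimates are replaced by a blow-up to tangent cones. This shows that a face $F$ slows the Fourier decay along the whole space $F^\perp$, not only along its normal cone.

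## 2. Fourier decay in cones

We may assume $0\in\operatorname{int}K$. Write $Z(m)=\sum_{x\in X}e^{2\pi i m\cdot x}$. Parseval's identity gives
$$\mathcal D(X)=\sum_{m\in\mathbb Z^d\setminus0}W(m)|Z(m)|^2,\qquad W(\xi)=\int_U\int_0^1\delta^{2d}|\widehat{1_K}(\delta\sigma^{-1}\xi)|^2\,d\delta\,d\sigma.\tag{1}$$

For $O\subset\mathbb R^d$ put $I_O(\rho)=\int_O|\widehat{1_K}(\rho\eta)|^2d\eta$. Call $u\in\mathbb S$

- *$s$-large* if $\liminf_{\rho\to\infty}\rho^sI_O(\rho)>0$ for every neighbourhood $O$ of $u$ in $\mathbb R^d$;
- *$s$-small* if $I_O(\rho)\lesssim\rho^{-s}$ for some bounded neighbourhood $O$ of $u$ and all large $\rho$. The bound then holds for all $\rho>0$.

**Lemma 5.** Let $E\subset\mathbb S$ be compact and $0<s\le2d$.

(a) Suppose each point of $E$ has the form $\sigma u$, with $\sigma\in U$ and $u$ $s$-large. Then $W(\rho\omega)\gtrsim\rho^{-s}$ for large $\rho$, uniformly for $\omega$ in a neighbourhood of $E$ in $\mathbb S$.

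(b) Suppose every point of $\overline U^{-1}E$ is $s$-small. Then $W(\rho\omega)\lesssim\rho^{-s}$ for $\omega\in E$ and $\rho>0$.

*Proof.* (a) By compactness it suffices to work near one point $\omega_0=\sigma_0u$. Choose neighbourhoods $G$ of the identity and $U'$ of $\sigma_0$ with $GU'\subset U$. For $\omega=\gamma\omega_0$ with $\gamma\in G$, restricting (1) to $\gamma U'$ gives
$$W(\rho\omega)\ge\int_{U'}\int_0^1\delta^{2d}|\widehat{1_K}(\rho\delta\sigma^{-1}\omega_0)|^2d\delta\,d\sigma.$$
The map $(\delta,\sigma)\mapsto2\delta\sigma^{-1}\omega_0$ is a submersion at $(1/2,\sigma_0)$, where its value is $u$. So the right side is $\gtrsim I_O(\rho/2)$ for a fixed neighbourhood $O$ of $u$.

(b) By compactness there is $\varepsilon>0$ such that $I_O(\rho)\lesssim\rho^{-s}$ for $O=[1-\varepsilon,1]\cdot\overline U^{-1}E$. The map $\sigma\mapsto\sigma^{-1}\omega$ sends Haar measure to the uniform measure on $\mathbb S$. Hence the range $(1-\varepsilon)t\le\delta\le t$ contributes $\lesssim t^{2d+1}(t\rho)^{-s}$ to $W(\rho\omega)$. Sum over $t=(1-\varepsilon)^i$, $i\ge0$. ∎

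For a Schwartz function $\varphi$, put $\varphi_\rho(x)=\rho^d\varphi(\rho x)$ and $f_\rho=1_K*\varphi_\rho$. By Plancherel,
$$\int|\widehat{1_K}(\rho\eta)|^2|\hat\varphi(\eta)|^2d\eta=\rho^{-d}\|f_\rho\|_2^2.\tag{2}$$

**Lemma 6.** Let $C\neq\mathbb R^d$ be a closed convex cone with nonempty interior, and let $\Lambda=C\cap(-C)$. If $\hat\varphi$ does not vanish identically on $\Lambda^\perp$, then $1_C*\varphi\not\equiv0$.

*Proof.* Write $C=\Lambda+C'$, where $C'\subset\Lambda^\perp$ contains no line. Integrating $\varphi$ along $\Lambda$ restricts $\hat\varphi$ to $\Lambda^\perp$. So we may assume that $C$ contains no line. In suitable linear coordinates it then lies in the positive orthant.

Suppose $1_C*\varphi\equiv0$. Then the distribution $\widehat{1_C}$ vanishes on a ball. Take a Schwartz function $\chi$ with $\chi(0)\ne0$ and with $\hat\chi$ supported close to $0$. Then $f=\chi1_C$ is a nonzero $L^1$ function supported in the orthant, and $\hat f$ vanishes on an open box.

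In each variable separately, $\hat f$ extends continuously to the closed lower half-plane and holomorphically to its interior. By Schwarz reflection, such a function vanishes identically if it vanishes on a real interval. Applying this one variable at a time gives $\hat f\equiv0$, a contradiction. ∎

**Lemma 7.**

(a) Every $u\in\mathbb S$ is $2d$-large.

(b) Every $u\in\mathcal N$ is $(d+1)$-large.

(c) If $K$ is a polytope and $F$ is a $k$-dimensional face, every $u\in F^\perp\cap\mathbb S$ is $(2d-k)$-large.

*Proof.* Given an open $O\ni u$, choose $\hat\varphi\in C_c^\infty(O)$ with $\hat\varphi(u)\neq0$. By (2) it suffices to bound $\|f_\rho\|_2$ from below. For $x\in\partial K$, the sets $\rho(K-x)$ increase, up to a null set, to the closed tangent cone $C_x$. Therefore
$$f_\rho(x+y/\rho)=(1_{\rho(K-x)}*\varphi)(y)\longrightarrow(1_{C_x}*\varphi)(y).\tag{3}$$

(a) Let $x$ maximise $u\cdot x$ on $K$. Every line contained in $C_x$ is orthogonal to $u$. By Lemma 6, the continuous limit in (3) is not identically zero. Fatou's lemma gives $\liminf\rho^d\|f_\rho\|_2^2>0$.

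(c) For $x$ in the relative interior of $F$, the space $C_x\cap(-C_x)$ is the direction space of $F$. The limit in (3) is invariant along this space, so by Lemma 6 it is not identically zero on $F^\perp$. Apply Fatou's lemma to
$$\rho^{d-k}\|f_\rho\|_2^2\ge\int_F\int_{F^\perp}|f_\rho(x+y/\rho)|^2\,dy\,dx.$$

(b) Since $|\widehat{1_K}|$ is even, we may assume $u\in\operatorname{supp}S_K$. Then the points $x\in\partial K$ that have a unique normal $n(x)$, with $\hat\varphi(n(x))\ne0$, form a set of positive area. For such $x$ the cone $C_x$ is a half-space, and the limit in (3) is a nonzero function of $y\cdot n(x)$. Also $x\cdot n(x)>0$. Polar coordinates with respect to $K$ give
$$\rho\|f_\rho\|_2^2=\int_{\partial K}\int_{-\rho}^\infty|f_\rho(x+tx/\rho)|^2(1+t/\rho)^{d-1}\,(x\cdot n(x))\,dt\,dx.$$
By Fatou's lemma the lower limit is positive. ∎

**Lemma 8.**

(a) Every $u\in\mathbb S$ is $(d+1)$-small.

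(b) Every $u\in\mathbb S\setminus\mathcal N$ is $(d+2)$-small.

(c) If $K$ is a polytope, $0\le k<d$, and $u$ is orthogonal to no $(k+1)$-dimensional face, then $u$ is $(2d-k)$-small.

*Proof.* For (a) and (b), take $\hat\varphi\in C_c^\infty$ equal to $1$ near $u$ and supported close to $u$. Since $\|f_\rho\|_\infty\le\|\varphi\|_1$, by (2) it suffices to prove $\|f_\rho\|_1\lesssim\rho^{-1}$ in (a) and $\|f_\rho\|_1\lesssim\rho^{-2}$ in (b).

(a) This follows from $\int\varphi=0$ and $\|1_K(\cdot+h)-1_K\|_1\lesssim|h|$.

(b) Arrange that $\hat\varphi$ vanishes on $\mathbb R\mathcal N$. Then $\varphi$ has integral zero over every hyperplane with normal in $\mathcal N$, and hence over every half-space with such a normal.

Let $b$ be the gauge of $K$. It is convex, Lipschitz and positively homogeneous, and $K=\{b\le1\}$. For almost every $x$, the gradient $\nabla b(x)$ exists and lies in $\mathbb R\mathcal N$. The half-space $H_x=\{y:\nabla b(x)\cdot y\le1\}$ contains $K$. Subtracting $(1_{H_x}*\varphi_\rho)(x)=0$ from $f_\rho(x)$, we get
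$$\|f_\rho\|_1\le\int|\varphi_\rho(-h)|\,|A_h|\,dh,\qquad A_h=\{x:x+h\in H_x\setminus K\}.$$
It remains to show that $|A_h|\lesssim|h|^2+|h|^d$.

By Euler's identity, $x\in A_h$ means
$$b(x)+\nabla b(x)\cdot h\le1<b(x+h).\tag{4}$$
This forces $|b(x)-1|\lesssim|h|$, which settles the case where $|h|$ is bounded below.

For small $h$, write $x\in A_h$ as $x=rz$ with $z\in\partial K$ and $1/2\le r\le2$. Put
$$e(x)=b(x+h)-b(x)-\nabla b(x)\cdot h\ge0.$$
We have $e(rz)=r\,q(1/r)$, where $q(t)=b(z+th)-b(z)-t\nabla b(z)\cdot h$ is convex and $q(0)=0$. So $e(rz)$ is nonincreasing in $r$. Condition (4) now gives
$$0\le1-r-\nabla b(z)\cdot h<e(rz)\le e(z/2).$$
Thus $r$ lies in an interval of length $e(z/2)\le4\int_{1/4}^{1/2}e(tz)\,dt$. Integrating over $z$ yields $|A_h|\lesssim\int_Ke$.

By convexity, $0\le e(x)\le b(x+h)+b(x-h)-2b(x)$. Fix $\chi\in C_c^\infty$ with $\chi\ge1_K$. Then
$$\int_Ke\le\int b(x)\big(\chi(x+h)+\chi(x-h)-2\chi(x)\big)dx\lesssim|h|^2 .$$

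(c) We use the standard iteration of the divergence theorem (compare [BCT]). Let $\mu_F$ be Lebesgue measure on a face $F$, and let $\xi_F$ be the projection of $\xi$ on the direction space of $F$. The divergence theorem in $F$ gives
$$|\hat\mu_F(\xi)|\le\frac1{2\pi|\xi_F|}\sum_{F'\text{ facet of }F}|\hat\mu_{F'}(\xi)|.\tag{5}$$
For $\eta$ in a small neighbourhood $O$ of $u$, we have $|\eta_F|\gtrsim1$ whenever $\dim F>k$. Hence
$$|\widehat{1_K}(\rho\eta)|\lesssim\rho^{k-d}\sum_{\dim F=k}|\hat\mu_F(\rho\eta)|.$$
Plancherel's theorem in dimension $k$ gives $\int_O|\hat\mu_F(\rho\eta)|^2d\eta\lesssim\rho^{-k}$. So $I_O(\rho)\lesssim\rho^{k-2d}$. ∎

## 3. From decay along a flag to discrepancy

Given functions $w_j:[1,\infty)\to(0,\infty)$ and numbers $1\le L_1\le\dots\le L_d$, put
$$Q_j=\frac{L_j^{\,j-1}\,w_j(L_j)}{L_1\cdots L_{j-1}}.$$
The constants in this section do not depend on the $L_j$.

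**Proposition 9.** Let $\mathbb R^d=E_1\supset\dots\supset E_d$ be subspaces with $\dim E_j=d-j+1$. Suppose that for each $j$:

- $w_j(2\rho)\gtrsim w_j(\rho)$, and $\rho^{j-1}w_j(\rho)$ is nonincreasing;
- $W(\rho\omega)\gtrsim w_j(\rho)$ for large $\rho$ and all $\omega$ in a neighbourhood of $E_j\cap\mathbb S$.

If $L_1\cdots L_d=N$, then $\Delta(N)\gtrsim N^2\min_jQ_j$.

*Proof.* We first recall the Cassels–Montgomery inequality, with the proof given in [BT, Be]. Let $B$ be an origin-symmetric convex body. By averaging, some translate of $B/2$ contains a set $\Gamma$ of at least $2^{-d}|B|$ integer points. Since $\Gamma-\Gamma\subset B$,
$$\sum_{m\in B\cap\mathbb Z^d}|Z(m)|^2\ge\frac1{\#\Gamma}\sum_{n,n'\in\Gamma}|Z(n-n')|^2=\frac1{\#\Gamma}\sum_{x,y\in X}\Big|\sum_{n\in\Gamma}e^{2\pi in\cdot(x-y)}\Big|^2\ge2^{-d}|B|N.$$

Choose $\rho_0\ge1$ and $0<\varepsilon<1$ so that the $j$-th hypothesis holds for $\rho\ge\rho_0$ and $\operatorname{dist}(\omega,E_j)\le\varepsilon$. Take an orthonormal basis with $E_j=\operatorname{span}(e_j,\dots,e_d)$. Let
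$$B=\{\xi:|\xi\cdot e_j|\le AL_j\text{ for all }j\},\qquad A^d=1+\#\{m\in\mathbb Z^d:|m|<\rho_0\}.$$
Since $|Z|\le N$, for every rotation $\sigma$ we have
$$\sum_{m\in\sigma B,\ |m|\ge\rho_0}|Z(m)|^2\ge N^2.\tag{6}$$

Let $G=\{\sigma:\|\sigma-\mathrm{Id}\|<\varepsilon/2\}$, and let $\Phi(m)$ be the Haar measure of $\{\sigma\in G:m\in\sigma B\}$. Put $M=2A\sqrt d/\varepsilon$.

Suppose $\rho=|m|\ge\rho_0$ and $\Phi(m)>0$. Then $\rho\le ML_d$. Let $j$ be the least index with $\rho\le ML_j$. If $\sigma\in G$ and $m\in\sigma B$, the unit vector $\eta=\sigma^{-1}m/\rho$ satisfies
$$|\eta\cdot e_i|\le AL_i/\rho<\frac{\varepsilon}{2\sqrt d}\qquad(i<j).$$
This has two consequences. First, $\operatorname{dist}(m/\rho,E_j)\le\varepsilon$, so $W(m)\gtrsim w_j(\rho)$. Second, $\Phi(m)\lesssim\prod_{i<j}(L_i/\rho)$, because the first $j-1$ coordinates of a uniform unit vector have bounded density on the ball of radius $1/2$. Hence
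$$\frac{W(m)}{\Phi(m)}\gtrsim\frac{\rho^{j-1}w_j(\rho)}{L_1\cdots L_{j-1}}\ge\frac{(ML_j)^{j-1}w_j(ML_j)}{L_1\cdots L_{j-1}}\gtrsim Q_j .$$

So $W(m)\gtrsim\Phi(m)\min_jQ_j$ for all $|m|\ge\rho_0$. Insert this in (1), and integrate (6) over $G$. ∎

**Proposition 10.** Let $V_1\subset\dots\subset V_d=\mathbb R^d$ be rational subspaces with $\dim V_j=j$. Let $w_j(\rho)=\rho^{-s_j}$ with $s_j>j$, and suppose $W(\xi)\lesssim|\xi|^{-s_j}$ on $V_j\setminus0$. If the $L_j$ are integers with product $N$, then $\Delta(N)\lesssim N^2\sum_jQ_j$.

*Proof.* Choose a basis $v_1,\dots,v_d$ of $\mathbb Z^d$ with $V_j=\operatorname{span}(v_1,\dots,v_j)$. Let $X\subset\mathbb T^d$ be the annihilator of $\Gamma=\bigoplus_j\mathbb ZL_jv_j$. It has $N$ points, and $Z=N1_\Gamma$.

Put $V_0=\{0\}$. The points of $\Gamma\cap(V_j\setminus V_{j-1})$ have norm $\gtrsim L_j$. For $r\gtrsim L_j$, only $O(r^j/(L_1\cdots L_j))$ of them have norm at most $r$. Summing dyadically, their total $W$-weight is
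$$\lesssim \frac{L_j^{j-s_j}}{L_1\cdots L_j}=Q_j.$$
Now apply (1). ∎

**Passing to all $N$.** Let $\alpha>0$. Suppose $\Delta(n)\lesssim n^\alpha$ along an increasing sequence of integers with bounded consecutive ratios. Adjoin $1$ to the sequence. Greedy selection writes any $N$ as $\sum_{i\ge0}n_i$, with $n_i$ in the sequence and $n_i\le(1-c)^iN$ for a fixed $c>0$. Discrepancy is additive under unions of point collections, so
$$\Delta(N)^{1/2}\le\sum_i\Delta(n_i)^{1/2}\lesssim N^{\alpha/2}.$$
The same argument works in the supremum norm. Below, the $L_j$ are fixed positive powers of one parameter. For upper bounds we may therefore round them down to integers and still obtain every $N$.

## 4. Proofs of Theorems 1 and 2

In this section $w_j(\rho)=\rho^{-s_j}$.

**Proof of Theorem 1.** Take $s_j=2d-j+1$, so that
$$Q_j=\frac{L_j^{-2(d-j+1)}}{L_1\cdots L_{j-1}}.$$
For $T\ge1$ define
$$T_0=T,\qquad L_j=T_{j-1}^{1/(2(d-j+1))},\qquad T_j=T_{j-1}/L_j.\tag{7}$$
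Then $T_{j-1}L_1\cdots L_{j-1}=T$, so every $Q_j$ equals $1/T$. The $L_j$ are nondecreasing, because $L_{j+1}^{2(d-j)}=T_j=L_j^{2(d-j)+1}$. Finally $T_d=T^{c_d}$, so $L_1\cdots L_d=T^{1-c_d}$. With $T=N^{1/(1-c_d)}$ we get
$$L_1\cdots L_d=N,\qquad N^2Q_j=N^{\alpha_d}\quad\text{for all }j.$$

For the lower bound, fix $\sigma_0\in U$ and a chain of faces $F_0\subset\dots\subset F_{d-1}$ with $\dim F_k=k$. Put $E_j=\sigma_0F_{j-1}^\perp$. Lemmas 7(c) and 5(a) give the hypotheses of Proposition 9.

For the upper bound, note that (F) is an open condition on the flag, since $\overline U$ is compact. So we may take the flag rational. No nonzero vector of $\overline U^{-1}V_j$ is orthogonal to a $j$-dimensional face; this holds trivially for $V_d=\mathbb R^d$ too. Lemma 8(c) with $k=j-1$ and Lemma 5(b) give $W(\xi)\lesssim|\xi|^{-s_j}$ on $V_j$. Apply Proposition 10. ∎

**Proof of Theorem 2.** Lemma 5 is used throughout to pass from Lemmas 7 and 8 to bounds on $W$.

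*Part 1.* By Lemmas 7(b) and 8(a), both propositions apply with all $s_j=d+1$. Taking all $L_j=N^{1/d}$ gives $N^2Q_j=N^{1-1/d}$.

*Part 2, lower bound.* Take any flag in which $E_d$ is spanned by a point of $U\mathcal N$. By Lemma 7(a) and (b), Proposition 9 applies with $s_1=\dots=s_{d-1}=2d$ and $s_d=d+1$. Take
$$L_1=\dots=L_{d-1}=L,\qquad L_d=L^{(d+1)/2},\qquad N=L^{(3d-1)/2}.$$
Every $Q_j$ equals $L^{-2d}$. So $\Delta(N)\gtrsim L^{d-1}=N^{(2d-2)/(3d-1)}$.

*Part 2, upper bound.* The set $\overline U\mathcal N$ is closed and symmetric, so some rational line $V_1$ misses it. Extend $V_1$ to a rational flag. By Lemma 8(a) and (b), Proposition 10 applies with $s_1=d+2$ and $s_2=\dots=s_d=d+1$. Take the scales of [BBM]:
$$L_1=L^d,\qquad L_2=\dots=L_d=L^{d+1},\qquad N=L^{d^2+d-1}.\tag{8}$$
Every $Q_j$ equals $L^{-d(d+2)}$, so $N^2Q_j=L^{d^2-2}=N^{\beta_d}$.

*Part 3.* For $d=2$ any short interval works, by part 2. Let $d\ge3$, and note that $\mathcal N$ is finite. Fix $z\in\mathbb S$, and for $\varepsilon\ge0$ put
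$$U_\varepsilon=\{\sigma:\operatorname{dist}(\sigma^{-1}z,\mathcal N)>\varepsilon\}.$$
For $\varepsilon>0$ we have $z\notin\overline{U_\varepsilon}\mathcal N$.

Let $u,\omega\in\mathbb S$ with $\omega\ne\pm z$. As $\sigma$ runs over the rotations with $\sigma u=\omega$, the point $\sigma^{-1}z$ takes infinitely many values. Hence $\omega\in U_0u$. Also $\pm z\in U_0u$ whenever $u\notin\mathcal N$. So, for any $(d-2)$-dimensional face $F$,
$$U_0\mathcal N\supset z^\perp\cap\mathbb S,\qquad U_0(F^\perp\cap\mathbb S)=\mathbb S.$$
The corresponding sets formed with $U_\varepsilon$ are open and increase to these as $\varepsilon\downarrow0$. By compactness both relations hold for some $U=U_\varepsilon$ with $\varepsilon>0$.

By Lemma 7(b) and (c), Proposition 9 applies with $E_2=z^\perp$, $s_1=d+2$ and $s_2=\dots=s_d=d+1$. The scales (8) give $\Delta(N)\gtrsim N^{\beta_d}$. Part 2 gives the upper bound. ∎

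## 5. The critical interval

In this section $d=2$, and we identify $\theta$ with $u(\theta)$.

### Caps

Let $K(\theta,\lambda)$ be the cap of points of $K$ within distance $\lambda$ of the supporting line with normal $u(\theta)$. It is the convex hull of a boundary arc of length $a(\theta,\lambda)$. Therefore
$$\operatorname{diam}K(\theta,\lambda)\le a(\theta,\lambda)\le\pi\operatorname{diam}K(\theta,\lambda).$$
A homothety centred at a support point shows that
$$\operatorname{diam}K(\theta,t\lambda)\le t\operatorname{diam}K(\theta,\lambda)\qquad(t\ge1).\tag{9}$$
So $g$ is bounded, nondecreasing in $\lambda$, and satisfies $g(\theta,t\lambda)\le\pi t\,g(\theta,\lambda)$. In particular $g(\theta,\lambda)\gtrsim\lambda$ for $\lambda\le1$. The function $p$ inherits these properties.

Let $\ell(\theta,\lambda)$ be the length of the chord that cuts off the cap. We quote [Be, Lemma 3.3], which rests on work of Podkorytov and on [BT]: for large $\rho$, uniformly in $\theta$,
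$$\int_0^1|\widehat{1_{\delta K}}(\rho u(\theta))|^2d\delta\asymp\rho^{-2}\max\{\ell(\theta,1/\rho),\ell(\theta+\pi,1/\rho)\}^2.$$
For small $\lambda$, concavity gives $\ell\gtrsim\lambda$. Every point of the cap is within $O(\lambda)$ of the chord, as one sees by moving it towards the origin. Thus $\ell\asymp a$, and for large $\rho$
$$W(\rho u(\omega))\asymp\rho^{-2}\int_{J_\omega}g(\theta,1/\rho)^2d\theta,\qquad J_\omega=\omega-\overline U.\tag{10}$$

We need two further facts. The first is
$$g(\theta,\lambda)\asymp g(\theta_0,\lambda)\quad\text{if}\quad|\theta-\theta_0|\le\frac{\lambda}{2g(\theta_0,\lambda)}.\tag{11}$$
To prove it, let $t(y)$ be the distance of $y\in K$ from the supporting line with normal $u(\theta_0)$. For $x\in K(\theta_0,\lambda)$, (9) gives $|x-y|\le\max(1,t(y)/\lambda)\,a(\theta_0,\lambda)$. Hence
$$\big|(x-y)\cdot u(\theta)-(t(y)-t(x))\big|\le\tfrac12\max(\lambda,t(y)).$$
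It follows that $(y-x)\cdot u(\theta)\le2\lambda$ for all $y\in K$, so $K(\theta_0,\lambda)\subset K(\theta,2\lambda)$. If $t(x)=0$ and $t(y)>2\lambda$, it follows that $(x-y)\cdot u(\theta)>\lambda$. So $K(\theta,\lambda)\subset K(\theta_0,2\lambda)$. The same inclusions hold for the opposite caps, and (11) follows.

Since $g$ is bounded, iterating (11) a bounded number of times gives the same conclusion whenever $|\theta-\theta_0|\lesssim\lambda$.

The second fact is that for $\theta$ in a gap $(\theta_1,\theta_2)$,
$$g(\theta,\lambda)\lesssim\frac\lambda{\min(\theta-\theta_1,\ \theta_2-\theta)}.\tag{12}$$
Indeed, each of the two caps sits at a corner. It lies in a triangle with two sides of lengths $\lambda/\sin(\theta-\theta_1)$ and $\lambda/\sin(\theta_2-\theta)$, and $\theta_2-\theta_1\le\psi<\pi$.

### Proof of Theorem 3

Put $w(\rho)=\rho^{-3}p(1/\rho)$. This function is decreasing, $w(2\rho)\gtrsim w(\rho)$, and $\rho^{-4}\lesssim w(\rho)\lesssim\rho^{-3}$. Consequently $N^{2/5}\lesssim R(N)\le C_0\sqrt N$ for some constant $C_0\ge2$.

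**Lower bound.** We claim that $W(\rho u(\omega))\gtrsim w(\rho)$ for all $\omega$ and large $\rho$. Write $\lambda=1/\rho$.

If $\omega\notin U\mathcal N$, the interior of $J_\omega$ is a gap of length $\psi$. There are finitely many such $\omega$. For every $\omega$ at distance less than $\psi/2$ from one of them, $J_\omega$ contains a point $\theta_0\in\mathcal E$. By (11) and $g\gtrsim\lambda$, the integral in (10) is then
$$\gtrsim\frac{\lambda}{g(\theta_0,\lambda)}\,g(\theta_0,\lambda)^2\ge\lambda p(\lambda).$$
The remaining $\omega$ form a compact subset of $U\mathcal N$. There $W\gtrsim\rho^{-3}$, by Lemmas 7(b) and 5(a). This proves the claim.

Apply Proposition 9 with $w_1=w$, $w_2(\rho)=\rho^{-3}$, and $E_2$ spanned by a point of $U\mathcal N$. Take $L_1=Y=R(N)/C_0$ and $L_2=N/Y$; note that $1\le Y\le\sqrt N$. Then
$$N^2Q_1=N^2w(Y)\ge R(N)-Y\ge Y,\qquad N^2Q_2=Y.$$
So $\Delta(N)\gtrsim R(N)$.

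**Upper bound.** Now put $Y=2R(N)$ and $\lambda=1/Y$. Since $w$ is decreasing, the definition of $R(N)$ gives $N^2w(Y)\le Y$.

*Step 1: a good direction.* Choose a longest gap $(\theta_1,\theta_2)$ with an endpoint that attains $p(\lambda)$. By symmetry assume that this endpoint is $\theta_2$. Let $t=c\lambda/p(\lambda)$, where the constant $c\le1/2$ is so small that $t<\psi/2$. Choose $\omega$ with $J_\omega=[\theta_1+t,\theta_2+t]$. Use (12) on $[\theta_1+t,\theta_2-t]$ and (11) on the rest. This gives
$$\int_{J_\omega}g(\theta,\lambda)^2d\theta\lesssim\lambda^2/t+t\,p(\lambda)^2\lesssim\lambda p(\lambda).$$

Pick $v\in\mathbb Z^2$ with $|v-Yu(\omega)|\le1$. Its direction differs from $\omega$ by $O(\lambda)$. By (10), the remark after (11), and the monotonicity and doubling of $g$, we have $W(kv)\lesssim k^{-2}w(Y)$ for all integers $k\ne0$. Hence
$$N^2\sum_{k\ne0}W(kv)\lesssim Y.\tag{13}$$

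*Step 2: the points.* The subgroup $H=\{x\in\mathbb T^2:v\cdot x\in\mathbb Z\}$ is a union of closed geodesics. Each has length at least $1$, and their total length is $|v|$. The Haar probability measure $\mu_H$ has Fourier coefficients $1_{\mathbb Zv}$.

Traverse these geodesics one after another, at constant speed, by a map $\gamma:[0,N)\to H$. Split $[0,N)$ into $O(Y)$ half-open intervals $B$ with integer endpoints and lengths at most $\lceil N/Y\rceil$. Let the $t_B$ be independent and uniform in $[0,1)$. Let $X$ consist of the $N$ points $\gamma(i+t_B)$, $i\in B\cap\mathbb Z$.

Fix $\Omega=\tau+\delta\sigma K$, and let $f$ be its periodised indicator function. Each $\gamma(B)$ consists of $O(1)$ segments of bounded length. By convexity, $f\circ\gamma$ restricted to $B$ is a sum of $O(1)$ indicator functions of intervals. So the contribution of $B$ to $\sum_{x\in X}f(x)$ differs from its mean $\int_Bf\circ\gamma$ by $O(1)$. By independence,
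$$\mathbb E|D(X,\Omega)|^2\le O(Y)+N^2\Big|\int f\,d\mu_H-|\Omega|\Big|^2.$$
Integrate over $\tau,\delta,\sigma$, and use Parseval's identity and (13). We obtain $\mathbb E\,\mathcal D(X)\lesssim Y=2R(N)$. ∎

## 6. Proof of Theorem 4

The lower bounds follow from Theorems 1 and 2. For the upper bounds we use nested random shifts, in the spirit of the jittered sampling behind Beck's upper bounds.

**Coordinates.** Choose a rational flag as follows.

- For a polytope, take a flag satisfying (F).
- For a planar body, take a line $V_1$ that misses $\overline U\mathcal N$.
- In part 2, take $V_1=\mathbb R(1,1)$.

Take an adapted basis $v_1,\dots,v_d$ of $\mathbb Z^d$, and use the coordinates $x_j=v_j\cdot x$. This change of coordinates is an automorphism of the torus.

In part 1, the *test sets* are the sets $\tau+\delta\sigma K$ with $\delta\le2$ and $\sigma\in\overline U$. In part 2, they are the intersections of the original unit square with four half-planes whose normals are within $\theta$ of the original axes. Test sets of measure zero almost surely contain none of the random points below, so we disregard them.

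**Sections.** Let $\Omega$ be a test set and $1\le j<d$. Let $P\subset\mathbb R^{d-j+1}$ be the section of $\Omega$ obtained by fixing $x'=(x_1,\dots,x_{j-1})$. We claim that for almost every $x'$,
$$|\widehat{1_P}(s,0,\dots,0)|\lesssim|s|^{-(d-j+1)},\tag{14}$$
with a constant independent of $\Omega$ and $x'$.

Suppose first that $\Omega$ is a polytope. Every vector $y$ parallel to an $i$-dimensional face satisfies
$$|(y_1,\dots,y_i)|\gtrsim|y|.\tag{15}$$
In part 1 this follows from (F), by taking orthogonal complements and using compactness. In part 2 it follows from $\theta<\pi/4$.

For almost every $x'$, the section is empty or full-dimensional, and it misses all faces of dimension less than $j-1$. An edge of $P$ is the section of the face $F$ of $\Omega$ whose relative interior contains the midpoint of that edge. Since $\dim F\ge j-1$, (15) shows that the first $j-1$ coordinates have full rank on $F$. Hence $\dim F=j$. By (15) again, the direction $y$ of the edge satisfies $|y_j|\gtrsim|y|$. The polytope $P$ has boundedly many faces, so iterating (5) down to its vertices proves (14).

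For a general planar body, only $j=1$ occurs. The chord length of $\Omega$, as a function of $x_1$, is concave on its support. By (12) it is at most a fixed multiple of the distance to the nearer end of the support. Its derivative therefore has uniformly bounded total variation on $\mathbb R$. This gives (14).

**Riemann sums.** Let $f_d$ be the periodised indicator function of $\Omega$. Let $f_j(x_1,\dots,x_j)$ be its integral over the last $d-j$ torus variables, so that $f_0=|\Omega|$. Take $L_1,\dots,L_d$ from (7), rounded down, and let $N=L_1\cdots L_d$. Put
$$\varepsilon_j(x',t)=\frac1{L_j}\sum_{i=0}^{L_j-1}f_j\Big(x',\frac{i+t}{L_j}\Big)-f_{j-1}(x').$$
This has mean zero in $t\in[0,1)$. Moreover
$$|\varepsilon_j(x',t)|\lesssim L_j^{-(d-j+1)}\quad\text{for almost every }(x',t).\tag{16}$$
For $j<d$, only boundedly many sections contribute to $f_j(x',\cdot)$, so by (14) its $n$-th Fourier coefficient is $O(|n|^{-(d-j+1)})$. Only nonzero multiples of $L_j$ survive in $\varepsilon_j$, and (16) follows. For $j=d$, the function $f_d(x',\cdot)$ is a sum of boundedly many indicator functions of intervals, and (16) is immediate.

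**The points.** Build a tree whose root is the empty tuple. A node $x'$ at level $j-1$ receives its own independent uniform variable $t_{x'}\in[0,1)$. Its children are
$$\big(x',(i+t_{x'})/L_j\big),\qquad0\le i<L_j.$$
Let $X$ be the set of the $N$ leaves. Each node has an absolutely continuous law, so (16) applies almost surely. Telescoping gives
$$\frac{D(X,\Omega)}N=\sum_{j=1}^d\frac1{L_1\cdots L_{j-1}}\sum_{x'\text{ at level }j-1}\varepsilon_j(x',t_{x'}).$$

Reveal the variables one at a time, level by level. The summands are then martingale differences. By (16), the squares of their bounds sum to
$$\lesssim\sum_{j=1}^d\frac{L_j^{-2(d-j+1)}}{L_1\cdots L_{j-1}}\lesssim N^{\alpha_d-2}.$$
The Azuma–Hoeffding inequality gives, with $c>0$ independent of $\Omega$,
$$\Pr\big(|D(X,\Omega)|>sN^{\alpha_d/2}\big)\le2e^{-cs^2}.\tag{17}$$

**Discretisation.** There is a family of $N^{O(1)}$ test sets, together with the empty set, with the following property. Every set in the theorem lies, modulo $\mathbb Z^d$, between two members whose volumes differ by $O(1/N)$.

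In part 1, take $1/N$-nets for $\tau$, $\delta$ and $\sigma$. Since $0\in\operatorname{int}K$, the errors in $\tau$ and $\sigma$ are absorbed by changing $\delta$ by $O(1/N)$. In part 2, discretise the normals and offsets of the half-planes in the same way.

Take $s$ to be a large multiple of $\sqrt{\log N}$ in (17), and apply the union bound to this family. With positive probability, all its members have discrepancy $O(N^{\alpha_d/2}\sqrt{\log N})$. Passing to the sandwiched sets costs $O(1)$. In part 2, almost surely no point lies on the boundary of the unit square, so the periodic and ordinary counts agree.

The greedy argument of Section 3 extends the bound to all $N$. ∎
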